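\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Mb}{\overline{M}}

\begin{document}
\title{Competitive Group Testing and the Cutoff Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the best competitive constant for adaptive group testing is exactly $c^*=1+1/r^*$, where $r^*$ is the asymptotic cutoff point up to which individual testing is optimal. We then raise the lower bound for $r^*$ from $2.709$ to $2.97$. This gives $4/3\le c^*<1.337$, improving the previous bounds $1.31$ and $1.431$. The equality $c^*=4/3$ is equivalent to the asymptotic form of the conjecture of Hu, Hwang and Wang, which remains open.
\end{abstract}

\section{Introduction}

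A set $S$ of $n$ \emph{items} contains an unknown subset of \emph{defective} items; the others are \emph{good}. A test of $W\subseteq S$ is \emph{positive} if $W$ contains a defective and \emph{negative} otherwise. In \emph{adaptive group testing} all items have to be classified, and each test may depend on the earlier results. The subject began with Dorfman \cite{Dorfman}; a standard reference is \cite{DHbook}. All algorithms below are deterministic, and $\log$ has base two.

Let $M(d,n)$ be the optimal worst case number of tests if it is known that exactly $d$ items are defective. Then
\[
\log\binom nd\le M(d,n)\le n-1,
\]
where the upper bound comes from individual testing. Hu, Hwang and Wang conjectured that this bound is sharp in the following range.

\begin{conjecture}[\cite{HHW}]\label{conj}
$M(d,n)=n-1$ for $d<n\le 3d$.
\end{conjecture}

Call $r>1$ \emph{admissible} if $M(d,n)=n-1$ for all sufficiently large $d$ and all $n$ with $d<n\le rd$. The \emph{cutoff point} $r^*$ is the supremum of the admissible numbers. Testing pairs shows that $r^*\le3$, see \cite{HHW} or Section~\ref{sec:alg}. In the other direction, the values $21/8$ and $43/16$ are admissible by \cite{DH82} and \cite{LLW}, and Riccio and Colbourn \cite{RC} proved $r^*\ge\log_{3/2}3\approx2.709$. Fischer, Klasner and Wegener \cite{FKW} settled the conjecture for tests of at most two items.

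Now let $A$ be an algorithm that does not know $d$, and let $M_A(d\,|\,n)$ be its worst case number of tests on inputs with $d$ defectives.

\begin{definition}[\cite{DH93}]
$A$ is \emph{$c$-competitive} if $M_A(d\,|\,n)\le c\,M(d,n)+O(1)$ for all $0\le d<n$. We write $c^*$ for the infimum of all $c$ for which such an algorithm exists.
\end{definition}

The upper bound for $c^*$ was lowered from $2.75$ \cite{DH93} to $2$ \cite{BHKK}, $1.65$ \cite{DXSC} and $1.5$ \cite{SchT}. Scheidweiler and Triesch \cite{ST} proved $1.31<c^*<1.452$ and mentioned $4/3$ as an attractive value. The best upper bound we know of is $1.431$, due to Wu, Cheng, Yang, Chu and He \cite{Wu}. Our result shows that the two problems are the same and nearly solves both.

\begin{theorem}\label{main}
We have $c^*=1+1/r^*$ and $2.97\le r^*\le3$. In particular,
\[
\tfrac43\le c^*<1.337 .
\]
If Conjecture~\ref{conj} holds, then there is a $\frac43$-competitive algorithm.
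\end{theorem}

Section~\ref{sec:alg} gives a $(1+1/r)$-competitive algorithm for every admissible $r\in[2.9,3]$. Section~\ref{sec:low} proves the matching lower bound, and Section~\ref{sec:cut} shows that $2.97$ is admissible. Together these three results prove Theorem~\ref{main}.

\section{A $(1+1/r)$-competitive algorithm}\label{sec:alg}

We need two tools. The first concerns the optimal worst case number $\Mb(d,n)$ of tests if \emph{at most} $d$ items are defective. Clearly $\Mb$ is nondecreasing in both arguments. The following lemma is due to Hwang, Song and Du; we include a proof. A set of items is \emph{consistent} if, taken as the set of defectives, it explains all answers so far.

\begin{lemma}[\cite{HSD}]\label{HSD}
$M(d,n)\le\Mb(d,n)\le M(d,n)+1$ for $0\le d<n$.
\end{lemma}

\begin{proof}
Only the second inequality for $d>0$ needs proof. Take an optimal algorithm for exactly $d$ defectives in which both outcomes of every test are possible, and run it on an input with at most $d$ defectives. Suppose that it stops after $t$ tests, and let $U$ be the set of items in no negative test. Exactly one $d$-set is consistent. If $|U|>d$, no smaller set is consistent, since it would extend to two consistent $d$-sets, and we are done.

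If $|U|=d$, let $F$ be the set of $x\in U$ for which $U\setminus\{x\}$ is consistent. We finish by testing the items of $F$ individually. Two $d$-sets were consistent before the $t$-th test, so that test was negative and excluded a new item $w\notin U$. A positive answer would have left the $|F|$ sets $(U\setminus\{x\})\cup\{w\}$, $x\in F$, consistent. A test separates at most one of these from the rest. Hence $t+|F|-1\le M(d,n)$.
\end{proof}

The second tool is Stirling's formula. Put $I(y)=\log(1+y)+y\log(1+1/y)$. This function is concave, $I(y)\ge\log y+\log e$, and
\begin{equation}\label{stirling}
\log\binom{g+d}{d}\ge d\,I(g/d)-\tfrac12\log d-O(1)\qquad(1\le d\le g).
\end{equation}

Our algorithm is built from one procedure, a form of Hwang's generalized binary splitting \cite{Hwang}; see \cite{Aldridge} for this version.

\subsubsection*{Procedure STEP$(s)$}

Test a list of $s$ unclassified items. If fewer are left, pad the list at its end with imaginary good items. If the test is negative, all items of the list are good. Otherwise find the first defective by binary search on initial segments. The items before it are good, and those after it remain unclassified. If $2^k\le s<2^{k+1}$, we use the search tree in which the first $2^{k+1}-s$ positions have depth $k$ and the others have depth $k+1$.

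We say that STEP$(s)$ \emph{obeys} $(a,b)$ if it always uses at most $a$ tests per good item found plus $b$ tests per defective found. Here we disregard a negative test of a padded list, since it ends the whole algorithm. Thus STEP$(s)$ obeys $(a,b)$ if
\begin{equation}\label{obey}
a\ge1/s,\qquad b\ge k+1,\qquad b+(2^{k+1}-s)a\ge k+2 .
\end{equation}
For example, STEP$(2)$ obeys $(\frac12,2)$. So $M(d,n)\le(n+3d)/2+1$, which gives $r^*\le3$.

Define
\[
s_0=3,\qquad s_j=5\cdot2^{j-1}\ \ (j\ge1),\qquad a_0=1,\qquad a_{j+1}=1/s_j,\qquad b_j=j+2 .
\]
By \eqref{obey} with $k=j+1$, \emph{STEP$(s_j)$ obeys both $(a_j,b_j)$ and $(a_{j+1},b_{j+1})$.} Put
\[
\varphi(g,d)=\min_{j\ge0}\,(a_jg+b_jd).
\]
The index $j$ attains the minimum if $y_{j-1}\le g/d\le y_j$, where
\[
y_{-1}=0,\qquad y_0=1.5,\qquad y_1=7.5,\qquad y_j=5\cdot2^{j-1}\ \ (j\ge2).
\]
We will need that
\begin{equation}\label{ratio}
\varphi(y,1)\le1.26\,I(y)\qquad(y\ge2.7).
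\end{equation}
Since $I$ is concave, it suffices to check $y=2.7$ and the points $y_j$ with $j\ge1$. At $2.7$ we have $\varphi=3.9$ and $I>3.11$. At $7.5$ we have $\varphi=5.5$ and $I>4.44$. At $y_j$ with $j\ge2$ we have $\varphi=j+4$ and $I>j+2.764$.

\subsubsection*{The Algorithm}

Fix $r\in[2.9,3]$. We may assume that $n$ is large. Let $t$, $g$ and $d$ count the tests made and the good and defective items found so far. Algorithm $A_r$ stops as soon as all items are classified. It has three phases.

\begin{enumerate}
\item \emph{Start.} Test $S$. If the result is positive, repeat STEP$(16(g+1))$ while $d<5$. Let $g_0$ be the value of $g$ at the end of this phase.
\item \emph{Main phase.} While $d<n/r$, put $h=g-g_0/2$ and apply STEP$(s_j)$. Here $j=0$ if $h/d<4.5$, and otherwise $j\ge1$ is given by $9\cdot2^{j-2}\le h/d<9\cdot2^{j-1}$.
\item \emph{End.} Test the remaining items individually.
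\end{enumerate}

The start is a variant of the doubling method of \cite{BHKK}. The main phase keeps several linear inequalities by attending to those that are nearly tight, an idea familiar from Blackwell's approachability theorem \cite{Blackwell}.

In the start phase, a negative unpadded step multiplies $g+1$ by $17$, and a positive step takes at most $\log(g+1)+6$ tests. So during this phase
\begin{equation}\label{start}
t\le(d+\tfrac14)\log(g+1)+O(1).
\end{equation}

\begin{lemma}\label{invariant}
After every step of the main phase we have
\begin{itemize}
\item[i)] $t\le g+2d+O(1)$,
\item[ii)] $t\le g/3+3d+O(1)$,
\item[iii)] $t\le\varphi(g,d)+\frac14\log n+O(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let STEP$(s_j)$ lead from $(h,d)$ to $(h',d')$. Since $d\ge5$,
\[
\tfrac56\,h/d\le h'/d'\le h/d+s_j/5 .
\]
By the choice of $j$, this gives $y_{j-1}\le h'/d'\le y_{j+1}$. So the minimum in $\varphi(h',d')$ is attained at some $i\in\{j,j+1\}$, and
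\[
\varphi(h',d')-\varphi(h,d)\ge a_i(h'-h)+b_i(d'-d).
\]
The right side is at least the number of tests in the step. Hence $t-\varphi(h,d)$ does not increase, except by one in a final padded step.

As $a_j\ge2^{-j-1}$, we have $\varphi(g_0/2,5)\ge5\log(g_0+1)-O(1)$. With \eqref{start} it follows that
\[
t\le\varphi(g-g_0/2,\,d)+\tfrac14\log(g_0+1)+O(1)
\]
throughout the main phase. This implies iii). It also implies i) and ii), because $\frac14\log(g_0+1)\le g_0/6+O(1)$.
\end{proof}

\begin{theorem}\label{upper}
If $r\in[2.9,3]$ is admissible, then $A_r$ is $(1+1/r)$-competitive.
\end{theorem}

\begin{proof}
Let $c=1+1/r\ge4/3$, and let $t,g,d$ now denote the final values. If $d=0$, one test is used. If the algorithm stops in the start phase with $d\ge1$, then \eqref{start} gives $t\le\frac54\log\binom nd+O(1)$.

Suppose that $d\ge n/r$. The main phase ends with $\lceil n/r\rceil$ defectives found, so Lemma~\ref{invariant}~i) gives $t\le n+n/r+O(1)=cn+O(1)$. On the other hand $M(d,n)=n-1$, since $r$ is admissible.

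It remains to treat $5\le d<n/r$. If $g/d\le3(r-2)$, then ii) gives $t\le(r+1)d+O(1)=crd+O(1)$. This suffices, since Lemma~\ref{HSD} and admissibility yield
\[
M(d,n)\ge M(d,\lfloor rd\rfloor)-1\ge rd-O(1).
\]
If $g/d>3(r-2)$, then $g/d\ge2.7$. Put $L=\log\binom nd\le M(d,n)$. By iii), \eqref{ratio} and \eqref{stirling},
\[
t\le1.26L+0.63\log d+\tfrac14\log n+O(1).
\]
Since $L\ge d$ and $L\ge5\log n-O(1)$, the second term is at most $0.02L+O(1)$ and the third at most $0.05L+O(1)$. Thus $t\le1.33L+O(1)$.
\end{proof}

\section{A lower bound}\label{sec:low}

We use the following result of Scheidweiler and Triesch.

\begin{theorem}[{\cite[Section 3]{ST}}]\label{STthm}
For every algorithm $A$ and every $n\ge1$ there is some $d<n$ with $M_A(d\,|\,n)\ge n+d$.
\end{theorem}

They combine it with a specific algorithm for known $d$. We combine it instead with the next lemma, a variant of a recursion from \cite{HHW}.

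\begin{lemma}\label{slope}
If $\Mb(d_0,n)<n$, then $\Mb(d,n)\le\Mb(d_0,n)-(d_0-d)$ for $0\le d\le d_0$.
\end{lemma}

\begin{proof}
It suffices to show $\Mb(d,n)\ge\min\{n,\Mb(d-1,n)+1\}$ for $d\ge1$. We use induction on $n$, the case $n=0$ being trivial. Testing one item individually shows that $\Mb(d-1,n)\le\Mb(d-1,n-1)+1$. So it is enough to prove
\[
\Mb(d,n)\ge\min\{n,\ \Mb(d-1,n-1)+2\}.
\]
Let $W$ be the first test of an optimal algorithm. If $|W|=1$, a negative answer gives $\Mb(d,n)\ge1+\Mb(d,n-1)$, and induction applies.

Otherwise pick distinct $u,v\in W$. We simulate the algorithm on an instance with $n-1$ items and at most $d-1$ defectives. Identify $n-2$ of these items with $S\setminus\{u,v\}$ and hold the last one back. Report $W$ as positive without testing it, and carry out the subsequent tests while they avoid $u$ and $v$. Some test must contain $u$ or $v$, for otherwise the algorithm could not tell which of them is defective. Say that the first such test contains $u$. From then on treat $u$ as defective and $v$ as the item held back. That test need not be carried out either, so two tests are saved.
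\end{proof}

\begin{theorem}\label{lower}
Every $c$-competitive algorithm has $c\ge1+1/r^*\ge4/3$.
\end{theorem}

\begin{proof}
Let $r>r^*$. There are arbitrarily large $n$ and numbers $d_0$ with $n/r\le d_0<n$ and $M(d_0,n)<n-1$. Then $\Mb(d_0,n)<n$ by Lemma~\ref{HSD}. We claim that
\[
M(d,n)\le\frac{n(n+d)}{n+d_0}\qquad\text{for all }d<n .
\]
This is clear for $d\ge d_0$. For $d<d_0$, Lemma~\ref{slope} gives $M(d,n)\le n-d_0+d$, and $(n-d_0+d)(n+d_0)\le n(n+d)$.

For the number $d$ of Theorem~\ref{STthm} we obtain $n+d\le c\,n(n+d)/(n+d_0)+O(1)$. Hence $c\ge1+d_0/n-o(1)\ge1+1/r-o(1)$. Now let $n\to\infty$ and then $r\to r^*$.
\end{proof}

\section{A bound for the cutoff point}\label{sec:cut}

As in \cite{DH82,RC}, we first use a combinatorial argument and then a counting argument. In the first stage an adversary keeps a very sparse hypergraph of positive sets; related bookkeeping appears in \cite{FKW,ST}. In the second stage it uses a weighted count which gives extra weight to certain components.

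Throughout this section,
\begin{gather*}
p=0.196,\qquad q=1-p,\qquad x_0=p/q,\\
\alpha=-\log q=0.3147\ldots,\qquad\beta=-\log p=2.3510\ldots,\\
r_0=\frac{\beta-\alpha}{1-\alpha}>2.971,\qquad\nu=n/r_0 .
\end{gather*}
Note that
\begin{equation}\label{nu}
x_0^{-\nu}q^{-n}=2^{(\beta-\alpha)\nu+\alpha n}=2^n .
\end{equation}
Fix a small $\varepsilon>0$, let $n$ be large, and put $d^*=\lceil\nu+\varepsilon n\rceil$. Our aim is to prove
\begin{equation}\label{aim}
\Mb(d^*,n)\ge n-O(\sqrt n).
\end{equation}
The adversary plays against an optimal algorithm for at most $d^*$ defectives. The game ends as soon as at most one set of size at most $d^*$ is consistent. So it lasts for at most $\Mb(d^*,n)\le n$ tests.

\subsubsection*{First Stage}

The adversary declares some items good and some defective. The others are \emph{open}. It also keeps a family of \emph{clauses}, which are sets of two or three open items. A \emph{cover} is a set of open items meeting every clause. The declared defectives together with any cover will always form a consistent set.

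An open item is \emph{free} if it lies in no clause, and \emph{shared} if it lies in two clauses. It is \emph{loose} if it lies in exactly one clause and this clause has size two. We maintain the following properties:
\begin{itemize}
\item no item lies in three clauses, and no two clauses have two common items;
\item a clause of size three contains at most one shared item.
\end{itemize}
So every component of the hypergraph is a free item, an isolated clause (a \emph{pair} or a \emph{triple}), a \emph{cycle} of at least three clauses of size two, or a \emph{path} of at least two clauses in which only the end clauses can have size three.

After $t$ tests, let there be $g$ declared good items, $d$ declared defectives, $m$ clauses and $\ell$ loose items. Define
\[
\Delta(a,b)=t-ag-bd-m-\tfrac{b-2}{2}\,\ell .
\]
Declared good items are removed from each test set $W$. If $W$ is then empty or contains a declared defective, the answer is known and only $t$ changes. Otherwise the adversary applies one of two rules. To \emph{reveal} an item means to declare it defective and delete the clauses containing it.

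\medskip\noindent\textbf{Rule I.} Use the first case that applies. The answer is positive in cases 1--5 and negative in cases 6 and 7.
\begin{enumerate}
\item $W$ contains a shared item. Reveal it.
\item $W$ contains an item of a pair. Reveal it.
\item $W$ contains two items of one clause, which now has size three. Replace this clause by the clause consisting of these two items.
\item $W$ contains two items that are not free, or $|W|\ge3$. Add a new clause: two non-free items of $W$ if possible, and otherwise three items of $W$, including the non-free one if there is one. If an old clause of size three now has two shared items, drop its third item from it.
\item $W$ consists of a loose item and a free item. Add the clause $W$.
\item $W=\{u\}$, where $u$ is loose and lies in the clause $\{u,v\}$. Declare $u$ good and reveal $v$, which is shared.
\item In the remaining case $|W|\le2$, and all items of $W$ are free except possibly one, which lies in a clause of size three. Declare the items of $W$ good and remove them from the clauses.
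\end{enumerate}

\noindent\textbf{Rule II.} If $W$ contains an item that is not free, answer positive and reveal it. If $W$ consists of at least two free items, answer positive and make two of them a clause. If $W$ is a single free item, answer negative and declare it good.

\medskip
Both rules preserve consistency and the two properties above.

\begin{lemma}\label{rules}
Rule I does not decrease $\Delta(a,b)$ if $a\ge0$, $2\le b\le\frac52$ and $2a+b\le3$. Rule II does not decrease $\Delta(a,b)$ if $a\le1$ and $b\le2$.
\end{lemma}

\begin{proof}
For Rule I the changes are as follows.
\[
\begin{array}{c|c|c|c}
\text{case}&\text{change of }m&\text{change of }\ell&\text{change of }\Delta(a,b)\\\hline
1&-2&\le2&\ge5-2b\\
2&-1&-2&0\\
3&0&\le3&\ge1-\frac32(b-2)\\
4,\,5&+1&\le0&\ge0\\
6&-2&\le0&\ge3-a-b\\
7&0&\le2&\ge3-2a-b
\end{array}
\]
In cases 1 and 6 we used that a deleted clause contains at most one shared item besides the revealed one. All entries in the last column are nonnegative.

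In Rule II, revealing an item that lies in $k\in\{1,2\}$ clauses lowers $\ell$ by at most two. So $\Delta$ grows by at least $1+k-b-(2-b)=k-1$. In the other two cases it grows by $2-b$ and by $1-a$.
\end{proof}

Put $X=\Delta(1,1)$ and $Y=\Delta(\alpha,\beta)$. The adversary uses Rule II if $X\le Y$ and Rule I otherwise.

\begin{lemma}\label{XY}
Throughout the first stage, $X\ge-O(1)$ and $Y\ge-O(1)$.
\end{lemma}

\begin{proof}
The segment from $(1,1)$ to $(\alpha,\beta)$ contains a point $(a',2)$ with $0<a'<\frac12$. Neither rule decreases $\Delta(a',2)$, which starts at zero. As $\Delta$ is affine in $(a,b)$, this value is a convex combination of $X$ and $Y$. Hence $\max\{X,Y\}\ge0$ at all times. Since $2\alpha+\beta<3$, Lemma~\ref{rules} shows that the rule chosen does not decrease the smaller of $X$ and $Y$. The larger one is nonnegative and changes by $O(1)$. The claim follows by induction.
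\end{proof}

\subsubsection*{Weights}

Pairs, triples and cycles are called \emph{closed} components. We give each component $C$ a weight
\[
w_C(x)=\begin{cases}
\sum_K x^{|K|}&\text{if $C$ is a free item or a path},\\[2pt]
2\sum_{K\ni v}x^{|K|}&\text{if $C$ is a pair or a cycle},\\[2pt]
8x^{3/2}&\text{if $C$ is a triple}.
\end{cases}
\]
Here $K$ runs over the covers of $C$, and $v$ is any item of $C$; by symmetry its choice does not matter. A pair has weight $2x(1+x)$. The weight of the position is $w(x)=x^d\prod_Cw_C(x)$.

\begin{lemma}\label{weight}
Throughout the first stage, $w(x_0)\,x_0^{-\nu}\ge2^{\,n-t+Y}$.
\end{lemma}

\begin{proof}
Let $C$ have $|C|$ items, $m(C)$ clauses and $\ell(C)$ loose items. We show that
\begin{equation}\label{U}
U(C):=2^{m(C)}q^{|C|}w_C(x_0)\ge(4p)^{\ell(C)/2}.
\end{equation}
Since $4p=2^{2-\beta}$, multiplying these inequalities gives $q^nw(x_0)\ge2^{Y-t}$, and \eqref{nu} completes the proof.

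A free item has $U=1$, a pair has $U=4p=0.784$, and a triple has $U=16(pq)^{3/2}>1.0008$.

For a path with $k$ clauses, $U=U_k$ is $2^k$ times the probability of getting a cover when each item is chosen independently with probability $p$. To each end assign the number $p$ if its clause has size two, and $1-q^2$ otherwise. Call these two numbers $e$ and $e'$. Then
\[
U_2=4(p+qee'),\qquad U_3=8\bigl(p^2+pq(e+e')\bigr).
\]
The transfer matrix along the shared items has characteristic polynomial $\lambda^2-p\lambda-pq$. Hence
\[
U_k=2p\,U_{k-1}+4pq\,U_{k-2}\qquad(k\ge4),
\]
where $2p+4pq>1$. So it suffices to check $k=2,3$. If $\ell(C)=2$, then $U_2>0.90$ and $U_3>0.80$. If $\ell(C)\le1$, then $U_2>1.006$ and $U_3>1.0001$.

Finally, removing $v$ from a cycle with $k$ clauses leaves a chain of $k-2$ clauses of size two. For $k=3$ this gives $U=8p\cdot2(1-q^2)>1$. For $k\ge4$ it gives $U\ge8p\cdot4p>1$.
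\end{proof}

If $w(x)=\sum_zc_zx^z$, then the numbers $c_zx_0^z/w(x_0)$ form a probability distribution on the exponents. Let $\mu$ be its mean.

\begin{lemma}\label{mean}
This distribution has variance $O(n)$, and each test changes $\mu$ by $O(1)$.
\end{lemma}

\begin{proof}
The exponent is $d$ plus a sum of independent contributions of the components. Let $\lambda_\pm(x)$ be the roots of $\lambda^2=x\lambda+x$, so that $|\lambda_-(x_0)|<\lambda_+(x_0)$. By the transfer matrix, a path or a cycle with $k\ge4$ clauses has weight $c_+\lambda_+^k+c_-\lambda_-^k$. The functions $c_\pm$ are analytic near $x_0$ and come from a finite list, and $c_+(x_0)>0$.

Differentiating $\ln w_C(e^s)$ twice at $s=\ln x_0$ shows that $C$ contributes mean $\theta\,m(C)+O(1)$ and variance $O(|C|)$, for some constant $\theta$. This is trivially true for the remaining components as well. One test affects $O(1)$ components and changes $d$ and $m$ by $O(1)$.
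\end{proof}

At the beginning $\mu=pn<\nu$. \emph{The first stage lasts as long as $\mu<\nu$.}

Suppose that the game ends while $\mu<\nu$. A smallest cover together with the declared defectives has size at most $\mu$. If there were an open item, a smallest cover would omit one. Adding it would give a second consistent set of size at most $d^*$. So no item is open, and $t=n+X\ge n-O(1)$. This proves \eqref{aim} in that case.

We may therefore assume that the first stage ends after $t_0$ tests with $\nu\le\mu\le\nu+O(1)$.

\subsubsection*{Second Stage}

For a finite sum $f=\sum_zc_zx^z$ with real exponents and $c_z\ge0$, define
\[
N(f)=\sum_zc_z\exp\bigl(-(z-\nu)^2/\sqrt n\,\bigr).
\]
By Lemma~\ref{mean} and Chebyshev's inequality, the exponents within $O(\sqrt n)$ of $\nu$ carry at least half of $w(x_0)$. So Lemmas~\ref{XY} and~\ref{weight} give
\begin{equation}\label{N0}
N(w)\ge w(x_0)\,x_0^{-\nu}\,2^{-O(\sqrt n)}\ge2^{\,n-t_0-O(\sqrt n)}
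\end{equation}
at the start of the second stage. The Gaussian factor allows us to use pointwise inequalities between weights. Put $\eta=\exp(-36/\sqrt n)$.

\begin{lemma}\label{gauss}
Let $u$ be a polynomial of degree at most six with nonnegative coefficients. Let $c>0$ and $0\le k\le6$ be such that $u(y)\ge cy^k$ for all $y>0$. Then $N(uf)\ge\eta\,N(cx^kf)$ for all $f$ as above.
\end{lemma}

\begin{proof}
By linearity we may take $f=x^z$. Put $y=\exp(-2(z+k-\nu)/\sqrt n)$. For $0\le j\le6$,
\[
N(x^{z+j})=N(x^{z+k})\,y^{j-k}\exp\bigl(-(j-k)^2/\sqrt n\,\bigr)\ge\eta\,N(x^{z+k})\,y^{j-k}.
\]
Multiply by the coefficient of $x^j$ in $u$ and sum over $j$.
\end{proof}

From now on a position consists of declared good items, some disjoint closed components, and the set $G$ of all other items. It also includes an upward closed family $\mathcal U$ of subsets of $G$. Any member of $\mathcal U$ together with a cover of each closed component will be consistent. The weight of the position is
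\[
w=Z\prod_{C\text{ closed}}w_C,\qquad\text{where }Z=\sum_{K\in\mathcal U}x^{|K|}.
\]
At first, $G$ consists of the declared defectives, the free items and the paths. The family $\mathcal U$ consists of the sets that contain the declared defectives and cover the paths. So the weight agrees with the earlier one.

To \emph{merge} some items into $G$ under a condition means to add them to $G$ and to take as the new $\mathcal U$ all extensions of old members that satisfy the condition. All our conditions are upward closed.

\begin{lemma}\label{half}
Every test can be answered so that the new weight $w'$ satisfies $N(w')\ge\frac12\eta\,N(w)$.
\end{lemma}

\begin{proof}
Remove the declared good items from the test set $W$ and use the first case that applies.

\emph{Case 1: $W$ contains an item $v$ of a pair or cycle $C$.} Answer positive. Merge $C$ into $G$ under the condition that $C$ is covered and $v$ is defective. Then $w'=w/2$.

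\emph{Case 2: $W$ contains two items of one triple.} Answer positive. Make these two items a pair, and merge the third into $G$ without condition. The factor $8x^{3/2}$ of $w$ becomes $2x(1+x)^2$. Lemma~\ref{gauss} applies, since $4y(1+y)^2\ge4y(1+y)\ge8y^{3/2}$.

\emph{Case 3: $W$ contains items $a,a'$ of two different triples.} Answer positive. Merge both triples into $G$ under the condition that they and $\{a,a'\}$ are covered. The factor $64x^3$ becomes
\[
x^2(1+x)^4+2x(1+x)^2(2x+x^2)=x^2(1+x)^2(5+4x+x^2).
\]
For Lemma~\ref{gauss} we need $(1+y)^2(5+4y+y^2)\ge32y$. The difference of the two sides is
\[
5-18y+14y^2+6y^3+y^4\ge5-19.5y+20y^2>0,
\]
where we used $y^3\ge y^2-y/4$.

\emph{Case 4: $W=\{a\}$ with $a$ in a triple.} Answer negative. Declare $a$ good and make the other two items a pair. Lemma~\ref{gauss} applies, since $4y(1+y)\ge8y^{3/2}$.

\emph{Case 5: $W$ contains an item $a$ of a triple and an item $v\in G$.} Answer positive. Merge the triple into $G$ under the condition that it and $\{a,v\}$ are covered. Let $P$ be the part of $Z$ coming from the sets without $v$. As $\mathcal U$ is upward closed, the sets with $v$ contribute $xP+R$, where $R$ has nonnegative coefficients. So the factor
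\[
8x^{3/2}Z=8x^{3/2}\,(1+x)P+8x^{3/2}R
\]
of $w$ becomes
\[
Z'=x(1+x)^2P+(3x+3x^2+x^3)(xP+R).
\]
The multiplier of $P$ here is $x+5x^2+4x^3+x^4$. Thus, coefficient by coefficient,
\[
2Z'\ge(2x+8x^2)\,(1+x)P+(6x+6x^2)R .
\]
Both $2y+8y^2$ and $6y+6y^2$ are at least $8y^{3/2}$. Now apply Lemma~\ref{gauss} to the two summands.

\emph{Case 6: $W\subseteq G$.} The two answers split $\mathcal U$, and hence $N(w)$, into two parts. Choose the answer with the larger part. If it is negative, declare the items of $W$ good and remove them from $G$. In both cases the new family is upward closed.
\end{proof}

Consider the end of the game. We have $w(1)\le2^n$, so the terms of $w$ with exponent larger than $d^*-1$ contribute at most
\[
2^n\exp\bigl(-(\varepsilon n-1)^2/\sqrt n\,\bigr)\le1
\]
to $N(w)$. Suppose that $w$ has a term with exponent at most $d^*-1$. Then there is no closed component left. Otherwise a smallest member of $\mathcal U$ and smallest covers of the closed components would give a consistent set of size at most $d^*-1$, and adding an item of a closed component would give a second one of size at most $d^*$. So the terms with exponent at most $d^*-1$ count distinct consistent sets, and they contribute at most $1$.

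Hence $N(w)\le2$ at the end. If the game lasted for $t\le n$ tests, then \eqref{N0} and Lemma~\ref{half} give
\[
2\ge2^{\,n-t_0-O(\sqrt n)}\,2^{-(t-t_0)}\,\eta^n=2^{\,n-t-O(\sqrt n)} .
\]
This proves \eqref{aim}. Lemma~\ref{slope} now turns it into an exact statement.

\begin{theorem}\label{cutoff}
If $d$ is sufficiently large and $d<n\le2.97\,d$, then $M(d,n)=n-1$.
\end{theorem}

\begin{proof}
Define $\varepsilon>0$ by $1/2.97=1/r_0+2\varepsilon$, so that $d-d^*\ge\varepsilon n-1$. If $M(d,n)<n-1$, then $\Mb(d,n)<n$ by Lemma~\ref{HSD}. Lemma~\ref{slope} gives $\Mb(d^*,n)\le n-\varepsilon n+1$, which contradicts \eqref{aim} for large $n$.
\end{proof}

Since $1+1/2.97<1.337$, Theorems~\ref{upper}, \ref{lower} and~\ref{cutoff} prove Theorem~\ref{main}.

\section{Conclusion}

We have not proved that $c^*=4/3$. By Theorem~\ref{main}, this holds if and only if every $r<3$ is admissible. A single inequality prevents the argument of Section~\ref{sec:cut} from showing this. For $p=(3-\sqrt5)/4$ one has $r_0=3$, and every step goes through except \eqref{U} for a triple, where $U\approx0.972$ instead of $U\ge1$.

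\end{document}
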